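\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rme}{\mathrm{e}}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Note}{\medskip\noindent\underline{Note}\hskip 0.1in}

\title[Perturbed Jordan matrices]{Perturbed Jordan Matrices and the
Product of their Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davies and Hager proved that a small random perturbation of a large
Jordan matrix has most of its eigenvalues near a circle. We give a
short proof of their theorem, with the same hypotheses and constants,
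using only elementary linear algebra. The eigenvalues lie in a disc,
and their product is too large for many of them to be far from its
boundary. We also shorten the proof of their asymptotic formula for
perturbations of small rank.
\end{abstract}

\maketitle

\section{Introduction}

A perturbation far too small to be seen in the entries of a non-normal
matrix may change its spectrum completely; see \cite{TE} for a general
account. The basic example is the $N\times N$ Jordan matrix $J$, whose
entries $J_{r,r+1}$ equal $1$ and whose other entries vanish. Its only
eigenvalue is $0$. Davies and Hager \cite{DH} showed that if $K$ is a
suitable random matrix and $\delta$ is small, then most eigenvalues of
$J+\delta K$ are likely to be close to the circle
$|z|=(\delta N)^{1/N}$. The purpose of this note is to give a simpler
proof of that result, which is Theorem~\ref{main} below.

The proof in \cite{DH} sets up a Grushin problem, in the manner of
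Sj\"ostrand and Zworski \cite{SZ}, and solves it by a Neumann series at
every point of a disc. This produces a holomorphic function that
vanishes at the eigenvalues. The function is bounded above on the disc
and below at the centre, and its zeros are counted by Jensen's formula.
The later treatments in \cite{SV} and \cite[Chapter 13]{Sj}, which give
finer information in the Gaussian case, also rest on the Grushin
problem. Limit laws are obtained from logarithmic potentials in
\cite{GWZ,FPZ}. Quantitative results, including deterministic bounds
for discs of radius less than $1/4$, are proved in \cite{OW}.

Our observation is that one only needs to estimate the single number
$\det(J+\delta K)$. Every eigenvalue has modulus at most
$(\delta N)^{1/N}$, so the product of the moduli is at most $\delta N$,
and each eigenvalue well inside the circle lowers this bound by a
definite factor. But the product is at least a constant times
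$\delta|K_{N,1}|$. There is then no auxiliary function to construct, no
upper bound for it to prove, and no use of complex analysis.

The separate ingredients are old. The bound on the eigenvalues is a case
of Henrici's theorem \cite{He}, and is also used in \cite{DH}. Permuting
rows and columns and taking a Schur complement is the way determinants
are bounded below in \cite{FPZ}, and our Schur complement is, up to
sign, the value at the origin of the function in \cite{DH}. Counting the
small roots of a monic polynomial from the product of all its roots is
classical; it is what remains of Jensen's formula when no root lies
outside the disc. We have not found the theorem deduced in this way in
the literature.

Section~\ref{random} contains the whole proof. Section~\ref{rank} is
independent of it and treats the asymptotic formula of \cite{DH} for
perturbations of small rank. Section~\ref{general} records two variants
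of the main estimate. No result of \cite{DH} is assumed, and we refer to
its theorems by their numbers in the arXiv version of December 2006.

Throughout, $N>2$, $\|\cdot\|$ is the Euclidean norm or the associated
operator norm, and $D(w,r):=\{z\in\C:|z-w|\le r\}$. Eigenvalues and
zeros are counted with their algebraic multiplicities.

\section{Random perturbations}\label{random}

We begin with the disc that contains the spectrum.

\begin{lemma}\label{disc}
If $\|K\|\le1$ and $0<\delta<1/N$, then every eigenvalue $\lambda$ of
$J+\delta K$ satisfies
\begin{equation}\label{henrici}
|\lambda|^N\le\delta\sum_{j=0}^{N-1}|\lambda|^j\le\delta N .
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a unit eigenvector, so that $(\lambda-J)x=\delta Kx$. Since
$J^N=0$,
\[
\lambda^Nx=(\lambda^N-J^N)x=\sum_{j=0}^{N-1}\lambda^jJ^{N-1-j}\,\delta Kx .
\]
As $\|J\|=1$, this gives the first inequality. If $|\lambda|\ge1$ it
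would follow that $|\lambda|^N\le\delta N|\lambda|^N$, which is false.
So $|\lambda|<1$, which gives the second.
\end{proof}

The main theorem, \cite[Theorem 2]{DH}, says that few eigenvalues are
much smaller than this bound allows.

\begin{theorem}[Davies, Hager]\label{main}
Suppose that the random $N\times N$ matrix $K$ satisfies
\[
P[\|K\|<1]\ge1-p_1(N),\qquad P[|K_{N,1}|<s]\le p_2(s;N).
\]
Let $0<\delta<1/(2N)$, $\alpha\ge\delta$ and $\sigma>0$, and put
$R:=(\delta N)^{1/N}$. The probability that both
\begin{equation}\label{inclusion}
\Spec(J+\delta K)\subseteq D(0,R)
\end{equation}
and
\begin{equation}\label{count}
\#\big(\Spec(J+\delta K)\cap D(0,R\rme^{-\sigma})\big)
\le\frac1\sigma(\ln N-\ln\alpha)
\end{equation}
hold is at least $1-p_1(N)-p_2(5\alpha;N)$.
\end{theorem}

The Gaussian case follows by choosing $\alpha$. The first assertion
below is \cite[Theorem 3]{DH}. The second, after rescaling $\delta$,
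contains the version quoted in \cite[Theorem 1.1]{SV}.

\begin{theorem}\label{gauss}
Let $K=Q/N^2$, where the entries of $Q$ are independent standard complex
Gaussian variables, so that $E|Q_{r,s}|^2=1$. Let $\sigma>0$, and let
$M$ denote the left side of \eqref{count}. If $0<\delta\le N^{-3}$, then
\eqref{inclusion} holds and $M\le(4\ln N)/\sigma$ with probability at
least $1-26/N^2$. If $0<\delta\le N^{-5}$, then \eqref{inclusion} holds
and $M\le(2+4\ln N)/\sigma$ with probability at least $1-2/N^2$.
\end{theorem}

\subsection{The determinant}

\begin{lemma}\label{det}
If $\|K\|\le1$ and $0<\delta\le1/2$, then
\[
|\det(J+\delta K)|\ge\delta(1-\delta)^{N-1}\big(|K_{N,1}|-2\delta\big).
\]
\end{lemma}

\begin{proof}
Moving the first column of $J+\delta K$ to the last place gives
\[
\begin{pmatrix}I+\delta B&\delta u\\ \delta v&\delta K_{N,1}\end{pmatrix}.
\]
The $(N-1)\times(N-1)$ matrix $B$, the column $u$ and the row $v$ are
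submatrices of $K$, so their norms are at most $1$. In particular
$\|(I+\delta B)y\|\ge(1-\delta)\|y\|$ for all $y$. Hence each eigenvalue
of $I+\delta B$ has modulus at least $1-\delta$, and
$\|(I+\delta B)^{-1}\|\le2$. Eliminating $\delta v$ by row operations,
we get
\[
|\det(J+\delta K)|=\delta\,|\det(I+\delta B)|\,
\big|K_{N,1}-\delta v(I+\delta B)^{-1}u\big| .
\]
The last two factors are at least $(1-\delta)^{N-1}$ and
$|K_{N,1}|-2\delta$ respectively.
\end{proof}

\subsection{Counting the eigenvalues and proof of Theorem~\ref{main}}

\begin{proof}
With probability at least $1-p_1(N)-p_2(5\alpha;N)$ we have $\|K\|<1$
and $|K_{N,1}|\ge5\alpha$. Fix such a $K$. Lemma~\ref{disc} gives
\eqref{inclusion}. Since $(1-\delta)^{N-1}\ge1-N\delta>1/2$ and
$|K_{N,1}|-2\delta\ge2\alpha$, Lemma~\ref{det} gives
$|\det(J+\delta K)|\ge\delta\alpha$. If $M$ of the eigenvalues
$\lambda_1,\dots,\lambda_N$ lie in $D(0,R\rme^{-\sigma})$, then
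\begin{equation}\label{product}
\delta\alpha\le|\det(J+\delta K)|=\prod_{j=1}^N|\lambda_j|
\le R^N\rme^{-\sigma M}=\delta N\rme^{-\sigma M}.
\end{equation}
Taking logarithms yields \eqref{count}.
\end{proof}

The proof only needs $|K_{N,1}|\ge4\alpha$. The next example shows how
little is lost in \eqref{product}.

\begin{example}
Let $\delta\le\alpha<1/5$, and let the only non-zero entry of $K$ be
$K_{N,1}=5\alpha$. The eigenvalues are the $N$th roots of
$5\alpha\delta$. They have modulus $R\rme^{-\sigma}$, where
$\sigma:=N^{-1}\ln(N/(5\alpha))$. For this $\sigma$ the left side of
\eqref{count} equals $N=\sigma^{-1}(\ln N-\ln\alpha-\ln5)$.
\end{example}

\subsection{Proof of Theorem~\ref{gauss}}

\begin{proof}
Since $\|K\|^2\le\sum_{r,s}|K_{r,s}|^2$, Markov's inequality gives
$P[\|K\|\ge1]\le N^{-2}$. Also
$P[|K_{N,1}|<s]=1-\exp(-s^2N^4)\le s^2N^4$. So the exceptional event in
Theorem~\ref{main} has probability at most $N^{-2}+25\alpha^2N^4$. For
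the first assertion take $\alpha=N^{-3}$. For the second take
$\alpha=N^{-3}/5\ge N^{-5}$ and use $\ln5<2$.
\end{proof}

\section{Small rank perturbations}\label{rank}

\subsection{The characteristic polynomial}

Fix a $k\times k$ matrix $(c_{i,j})$ and let $N\ge2k$. Let $K$ have this
matrix in its bottom left corner and zeros elsewhere, so that
$K_{N-k+i,j}=c_{i,j}$. The following is \cite[Theorem 11]{DH}.

\begin{lemma}
If $\gamma>0$, then
$\det(\gamma z-J-\gamma^NK)=\gamma^N(z^N-f(z))$, where
\[
f(z):=\sum_{i,j=1}^kc_{i,j}(\gamma z)^{k-i+j-1}.
\]
\end{lemma}

\begin{proof}
Expand the determinant over permutations. The identity contributes
$(\gamma z)^N$. In any other non-zero term, each non-trivial cycle is
made of steps $r\mapsto r+1$ and at least one backward step
$N-k+i\mapsto j$. After each backward step the cycle must visit $k$
before it can step back again. So there is just one such cycle, with
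just one backward step. It leaves $k-i+j-1$ points fixed, and the term
equals $-\gamma^Nc_{i,j}(\gamma z)^{k-i+j-1}$.
\end{proof}

\subsection{The solutions of $z^N=f(z)$}

More generally, let $f\not\equiv0$ be bounded and analytic on a
connected open set $U\supset D(0,1)$. Let $\zeta_1,\dots,\zeta_h$ be its
distinct zeros in $|z|<1$, with multiplicities $m_1,\dots,m_h$, and put
$n:=m_1+\dots+m_h$.

We first recall the rough location of the solutions,
\cite[Theorem 12]{DH}, whose proof needs no change. Fix a small
$\varepsilon>0$. For large $N$ we have $|z^N|>|f(z)|$ at all points of
$U$ with $|z|\ge1+\varepsilon$. We also have $|z^N|<|f(z)|$ at all
points of $D(0,1-\varepsilon)$ at distance at least $\varepsilon$ from
every $\zeta_j$. Neither set contains a solution. By Rouch\'e's theorem
there are $N$ solutions in $D(0,1+\varepsilon)$ and $m_j$ in
$D(\zeta_j,\varepsilon)$. This leaves $N-n$ solutions with
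$1-\varepsilon<|z|<1+\varepsilon$.

To locate these precisely, assume that $f$ has no zero on the unit
circle. Write $f(\rme^{is})=\rho(s)\rme^{i\phi(s)}$, with $\rho>0$ and
$\phi$ real and smooth on $\R$. The argument principle gives
$\phi(s+2\pi)=\phi(s)+2\pi n$. If $N>\max|\phi'|$, then
$s\mapsto Ns-\phi(s)$ is an increasing bijection of $\R$. For $r\in\Z$
we may therefore define $s_r$ and $a_r$ by
\[
Ns_r-\phi(s_r)=2\pi r,\qquad a_r:=\rho(s_r)^{1/N}\rme^{is_r}.
\]
Then $s_{r+N-n}=s_r+2\pi$, and the mean value theorem gives
$s_{r+1}-s_r=2\pi/N+O(N^{-2})$ uniformly in $r$. So the points
$a_0,\dots,a_{N-n-1}$ become uniformly distributed on the unit circle.
By the next theorem, so do the solutions.

\begin{theorem}\label{fine}
There are $\eta,b>0$ such that, for all large $N$, the equation
$z^N=f(z)$ has exactly $N-n$ solutions with
$\rme^{-\eta}\le|z|\le\rme^\eta$. They are simple, and can be labelled
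$z_0,\dots,z_{N-n-1}$ so that
\[
|z_r-a_r|\le bN^{-2}.
\]
\end{theorem}

This contains \cite[Theorem 13]{DH}, where the error is $O(N^{-\beta})$
for each $\beta\in(1,2)$. The proof there shows that a branch of
$f^{1/N}$ contracts a small neighbourhood of each $a_r$. Veerman,
Hammond and Baldivieso \cite{VHB} obtain the error $O(N^{-2})$ for
certain rational $f$, also by working in small neighbourhoods. We keep
the contraction but take logarithms first, so that one fixed strip
serves for every $r$ and $N$. Fixed point equations of this form are
familiar for Toeplitz eigenvalues \cite{BBGM}.

\begin{proof}
Choose $\eta>0$ so that $f(\rme^w)$ is analytic and non-zero in the
strip $|\Re w|<2\eta$. There it equals $\rme^{g(w)}$, where $g$ is
analytic and $g(is)=\ln\rho(s)+i\phi(s)$. Since
$g(w+2\pi i)=g(w)+2\pi in$, both $|\Re g|$ and $|g'|$ are bounded on
$S:=\{w:|\Re w|\le\eta\}$, say by $L$. Let $N>\max(2L,L/\eta)$. For each
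$r\in\Z$ the map
\[
T_r(w):=\frac{g(w)+2\pi ir}{N}
\]
sends $S$ into itself and has Lipschitz constant at most $L/N<1/2$. It
therefore has a unique fixed point $w_r\in S$.

For $w\in S$ the equation $\rme^{Nw}=f(\rme^w)$ says that
$Nw-g(w)\in2\pi i\Z$, that is, $w=w_r$ for some $r$. The $w_r$ are
distinct, and $w_{r+N-n}=w_r+2\pi i$ by uniqueness. So the solutions in
the annulus are the $N-n$ distinct points $z_r:=\rme^{w_r}$ with
$0\le r<N-n$. They are simple because $N-g'\ne0$ on $S$.

Finally put $t_r:=T_r(is_r)=is_r+N^{-1}\ln\rho(s_r)$, so that
$a_r=\rme^{t_r}$. Then
\[
|w_r-t_r|\le\frac LN\,|w_r-is_r|\le\frac12|w_r-t_r|+\frac{L^2}{N^2}.
\]
Hence $|z_r-a_r|\le\rme^\eta|w_r-t_r|\le2\rme^\eta L^2N^{-2}$.
\end{proof}

\section{Some generalizations}\label{general}

We return to a general matrix $K$. In \eqref{product} the radius $R$ may
be replaced by any upper bound for the spectral radius. Two choices give
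the following estimates.

\begin{proposition}
Let $\|K\|\le1$ and $|K_{N,1}|\ge4\alpha$, where $\alpha\ge\delta>0$.
For every $\sigma>0$,
\[
\#\big(\Spec(J+\delta K)\cap D(0,(1+\delta)\rme^{-\sigma})\big)
\le\frac1\sigma\Big(3\delta N+\ln\frac1{\delta\alpha}\Big).
\]
If in addition $\delta<1/(2N)$ and $R=(\delta N)^{1/N}$, then
\[
\#\big(\Spec(J+\delta K)\cap D(0,\delta^{1/N}\rme^{-\sigma})\big)
\le\frac1\sigma\ln\frac1{(1-R)\alpha}.
\]
\end{proposition}

\begin{proof}
In each case let $M$ denote the left side. The hypotheses force
$\delta\le1/4$, so $1-\delta\ge\rme^{-2\delta}$. All eigenvalues lie in
$D(0,1+\delta)$, and Lemma~\ref{det} gives
\[
\delta\alpha\,\rme^{-2\delta N}\le|\det(J+\delta K)|
\le(1+\delta)^N\rme^{-\sigma M}\le\rme^{\delta N-\sigma M}.
\]
This is the first estimate. For the second, inserting $|\lambda|\le R<1$
into the sum in \eqref{henrici} shows that every eigenvalue satisfies
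$|\lambda|\le r$, where $r^N:=\delta/(1-R)$. As $r\ge\delta^{1/N}$, we
obtain $\delta\alpha\le r^N\rme^{-\sigma M}$ just as in \eqref{product}.
\end{proof}

\Note The first estimate does not require $\delta<1/(2N)$, and for fixed
$\sigma$ it is $o(N)$ whenever $\delta\to0$ and $\ln(1/\delta)=o(N)$.
The second stays bounded as $N\to\infty$ if $\delta=\gamma^N$ and the
numbers $\gamma\in(0,1)$, $\alpha$ and $\sigma$ are fixed. Other bounds
without the factor $\ln N$ are given in \cite[Section 5]{OW}.

\end{document}
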